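\documentclass{svproc}
\usepackage{url}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{braket}
\usepackage{hyperref}
\usepackage{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Qf}{\widetilde{{\rm Q}}^{f}}
\newcommand{\Rf}{{\rm R}^{f}}
\newcommand{\Zf}{{\cal Z}^{f}}
\newcommand{\SEP}{{\rm SEP}}
\newcommand{\PPT}{{\rm PPT}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\mainmatter
\title{Characterising the entanglement detected by metric-adjusted $f-$correlations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Entanglement detected by metric-adjusted $f-$correlations}
\institute{}
\maketitle

\begin{abstract}
We study the extended quantum $f-$correlations of Cianciaruso, Fr\'erot, Tufarelli and Adesso, obtained by minimising the metric-adjusted correlations between two subsystems over all extensions of their state. These were conjectured to be {\em bona fide} quantifiers of two-sided quantum correlations, and the required properties were established for two qubits. We prove their monotonicity under local commutativity preserving channels in every dimension, show that all the required properties hold precisely when one subsystem is a qubit, and give a modified family which has them in every dimension. Both families vanish on all separable states. Our main result is that they vanish \textit{only} on separable states if, and only if, the mean associated with $f$ is a positive definite kernel and the product of the local dimensions is at most six. For such means, which include the Bures and Wigner-Yanase cases, they bound the negativity from above and, in all larger dimensions, detect some but not all bound entangled states. Every other mean misses entanglement already for two qubits. As an application, we find thermal states in which two entangled qubits obey the classical fluctuation-dissipation relation exactly.
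\end{abstract}

\section{Introduction}\label{sec:intro}

The correlations of a mixed quantum state have both a classical and a quantum origin, and the latter ranges from entanglement~\cite{horodecki2009} to the weaker effects captured by discord~\cite{modi2012,adesso2016}. One way to tell the two apart is to split the covariance of two observables into a classical and a quantum part. Every metric-adjusted skew information provides such a splitting, whose quantum part is known as a metric-adjusted $f-$correlation~\cite{hansen2008,gibilisco2007}. These quantities are attractive in many-body physics, since at thermal equilibrium they are related to response functions~\cite{malpetti2016,hauke2016}.

Cianciaruso, Fr\'erot, Tufarelli and Adesso~\cite{cfta} maximised the $f-$correlations over local observables in order to quantify two-sided quantum correlations. They proved that the result is an entanglement monotone on pure qubit-qudit states, but found numerically that it can grow under local unital channels. They therefore added a minimisation over all extensions of the state, and conjectured that the resulting quantity $\Qf$ is a {\em bona fide} quantifier. They verified its monotonicity for two qubits and left higher dimensions open.

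Later work has related similar quantities to entanglement. Du {\em et al.}~\cite{du2025} derived lower bounds on entanglement monotones from the quantum Fisher information matrix of local observables. Sumaya-Mart\'inez and Gonz\'alez~\cite{sumaya2026} observed that, for two qubits, the convex roof of the optimised off-diagonal entry of this matrix is the concurrence. Closest to our subject, Kuwahara and Saito~\cite{kuwahara2022} showed that a state has a positive partial transpose (PPT) if the convex roof of the absolute covariance vanishes for every pair of local observables, and conjectured that it is then separable. To our knowledge, neither the monotonicity of $\Qf$ beyond two qubits nor the set of states on which it vanishes has been determined.

In this paper we settle both questions, for every regular $f$ and all finite local dimensions $d_A,d_B\geq2$. The conjecture of~\cite{cfta} turns out to hold exactly when $\min\{d_A,d_B\}=2$, and a change of norm gives a family $\Rf$ that meets all its requirements in every dimension. These requirements, however, do not force a quantifier to see anything beyond entanglement, and indeed $\Qf$ and $\Rf$ vanish on all separable states. The substantial question is thus whether they are faithful to entanglement, as is the squashed entanglement~\cite{christandl2004,brandao2011}, which is also an infimum over extensions. We give a necessary and sufficient condition on $f$, $d_A$ and $d_B$ for this to happen. The main tool is a construction that cancels the $f-$correlations of a given state exactly, by mixing it with weakly entangled pure states close to the zeros of an entanglement witness.

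We proceed as follows. Section~\ref{sec:review} collects the definitions. In Section~\ref{sec:monotone} we decide the conjecture and introduce $\Rf$. In Section~\ref{sec:zero} we state and prove the main result. Section~\ref{sec:applications} discusses its consequences for parameter estimation and thermal states, and Section~\ref{sec:conclusions} concludes. Two explicit computations are given in Appendices~\ref{app:witness} and~\ref{app:detected}.

\section{Quantifying quantum correlations via state extensions}\label{sec:review}

In this Section we recall the framework of~\cite{cfta}. All systems, including ancillas, are finite-dimensional. A non-negative function $Q$ on the states of $AB$ is there called a {\em bona fide} two-sided quantifier if
\begin{itemize}
\item(Q1) it vanishes on classical-quantum and on quantum-classical states;
\item(Q2) it is unchanged by local unitaries;
\item(Q3) it does not increase under $\Lambda_A\otimes\Lambda_B$, whenever the channels $\Lambda_A$ and $\Lambda_B$ map commuting states of their subsystem to commuting states of the same subsystem;
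\item(Q4) its restriction to pure states is an entanglement monotone.
\end{itemize}
The channels in (Q3) are called commutativity preserving. By their classification for qubits~\cite{streltsov2011} and in higher dimensions~\cite{guo2013}, each of them either is unital or has all its outputs diagonal in a fixed basis.

Throughout, $f$ is a positive operator monotone function on $(0,\infty)$ with $f(1)=1$ and $f(t)=tf(1/t)$, which is regular, i.e.\ $f(0)>0$. The $f-$correlation of two observables in a state $\omega=\sum_ip_i\kb{i}{i}$ is~\cite{hansen2008,gibilisco2007}
\be\label{eq:upsilon}
\Upsilon^f(\omega,X,Y)=\sum_{ij}\Big[\frac{p_i+p_j}{2}-m(p_i,p_j)\Big]\bra{i}X\ket{j}\bra{j}Y\ket{i},
\ee
where
\be\label{eq:mean}
m(x,y)=\frac{x+y}{2}-\frac{f(0)\,(x-y)^2}{2y\,f(x/y)}
\ee
is the mean associated with the function usually denoted by $\tilde f$. It is symmetric and homogeneous of degree one, satisfies $m(x,x)=x$, and extends continuously to $[0,\infty)^2$ with $m(x,0)=0$.

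The extended quantum $f-$correlations of a state $\rho$ of $AB$ are~\cite{cfta}
\be\label{eq:Qdef}
\Qf(\rho)=\inf_{\omega:\ \omega_{AB}=\rho}\ \max_{O_A,O_B}\Upsilon^f(\omega,O_A,O_B).
\ee
Here $\omega$ is a state of $ABC$ with $C$ arbitrary, subscripts on states denote marginals, and identity operators are implicit. With $d=\min\{d_A,d_B\}$, each local observable has $d$ equispaced eigenvalues running from $-d/2$ to $d/2$, any further eigenvalues being zero.

We write $\Gamma$ for the transposition on $A$, and $\SEP$ and $\PPT$ for the sets of separable and PPT states. These sets coincide when $d_Ad_B\le6$~\cite{horodecki1996}. The negativity is ${\cal N}(\rho)=(\|\rho^\Gamma\|_1-1)/2$~\cite{vidal2002}.

\section{Extended quantum $f-$correlations in arbitrary dimension}\label{sec:monotone}

In this Section we show that $\Qf$ always satisfies (Q1), (Q2) and (Q3), and that it satisfies (Q4) if and only if $d=2$. We then define a family that satisfies all four requirements without restriction.

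\subsection{The $f-$correlation operator}

It is convenient to collect all the local $f-$correlations in one operator. Given a state $\omega=\sum_ip_i\kb ii$ of $ABC$, define the Hermitian operators $\kappa^f(\omega)$ and $\Delta^f(\omega)$ on $AB$ by
\begin{align}
\Tr[\kappa^f(\omega)\,X\otimes Y]&=\sum_{ij}m(p_i,p_j)\bra iX_A\ket j\bra jY_B\ket i,\label{eq:kappa}\\
\Delta^f(\omega)&=\omega_{AB}-\kappa^f(\omega).\label{eq:delta}
\end{align}
Only eigenvectors with $p_i>0$ contribute to Eq.~(\ref{eq:kappa}). Since $X_A$ and $Y_B$ commute, Eq.~(\ref{eq:upsilon}) becomes $\Upsilon^f(\omega,X_A,Y_B)=\Tr[\Delta^f(\omega)X\otimes Y]$. Taking $X=\id$ or $Y=\id$ shows that $\Delta^f(\omega)$ lies in the real vector space ${\cal V}$ of Hermitian operators on $AB$ whose two partial traces vanish. Therefore
\be\label{eq:Qnorm}
\Qf(\rho)=\inf_{\omega_{AB}=\rho}\|\Delta^f(\omega)\|_{\rm eq},\qquad
\|\Delta\|_{\rm eq}=\max_{O_A,O_B}\Tr[\Delta\,O_A\otimes O_B].
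\ee
The function $\|\cdot\|_{\rm eq}$ is a norm on ${\cal V}$, because the admissible observables are closed under a change of sign and span the traceless Hermitian operators.

We shall use three rules.
\begin{itemize}
\item(K1) Given states $\omega_k$ of $ABC_k$ and probabilities $w_k$, call $\omega=\bigoplus_kw_k\omega_k$, with $C=\bigoplus_kC_k$, their {\em flagged mixture}. Then $\Delta^f(\omega)=\sum_kw_k\Delta^f(\omega_k)$. Indeed, $X_A$ and $Y_B$ do not connect different blocks, and $m$ is homogeneous.
\item(K2) Let $\Lambda_A,\Lambda_B$ be arbitrary channels and let $V$ be the product of their Stinespring isometries, with the environments counted as part of $C$. Then $\omega'=V\omega V^\dagger$ extends $(\Lambda_A\otimes\Lambda_B)(\omega_{AB})$, and
\be\label{eq:covariant}
\Delta^f(\omega')=(\Lambda_A\otimes\Lambda_B)\big(\Delta^f(\omega)\big).
\ee
Indeed, the contributing eigenvectors of $\omega'$ are $V\ket i$, while $V^\dagger X_AV=\Lambda_A^\dagger(X)_A$ and $V^\dagger Y_BV=\Lambda_B^\dagger(Y)_B$.
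\item(K3) Call $\omega$ {\em flat} if $\omega=P/r$ with $P$ a projector of rank $r$. Then Eq.~(\ref{eq:kappa}) reads $\Tr[\kappa^f(\omega)X\otimes Y]=\Tr[PX_APY_B]/r$, whatever $f$ is. In particular, $\kappa^f(\psi)=\psi_A\otimes\psi_B$ for a pure state $\psi=\kb\psi\psi$.
\end{itemize}

\subsection{The extended quantum $f-$correlations satisfy Q1, Q2 and Q3}\label{sec:Q123}

We first show that $\Qf$ is convex and vanishes on all separable states. Convexity follows from (K1) and the triangle inequality, since a flagged mixture of extensions is an extension of the mixture. Pure product states have $\Delta^f=0$ by (K3), and hence $\Qf=0$ on $\SEP$. This proves (Q1), and it parallels the fact that every separable state is a marginal of a classically correlated one~\cite{li2008}.

Next, let $\Lambda_A$ and $\Lambda_B$ be unital. Then $\Lambda_A^\dagger(O_A)$ is majorised by $O_A$, so it is a convex combination of unitary conjugates of $O_A$~\cite{ando1989}, and likewise on $B$. Unitary conjugates of admissible observables are admissible. Thus $\|(\Lambda_A\otimes\Lambda_B)(\Delta)\|_{\rm eq}\le\|\Delta\|_{\rm eq}$, and by (K2) $\Qf$ does not increase. Applied to a local unitary and its inverse, this gives (Q2). Finally, if $\Lambda_A$ or $\Lambda_B$ is commutativity preserving but not unital, its outputs are diagonal in a fixed basis, so the final state is separable and has $\Qf=0$. This proves (Q3) in every dimension.

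\subsection{Behaviour on pure states}

Every extension of a pure state $\psi$ of $AB$ has the form $\psi\otimes\omega_C$, which is a flagged mixture of copies of $\psi$. By (K1) and (K3), all extensions give
\be\label{eq:pure}
\Delta^f=\psi-\psi_A\otimes\psi_B .
\ee
Hence $\Qf(\psi)$ is the largest ordinary covariance of admissible observables. For $d=2$ this equals the concurrence, as shown in~\cite{cfta}, so (Q4) holds.

For $d\geq3$ we show that (Q4) fails, in keeping with the difficulties noticed in~\cite{davis2000} for covariance-based measures beyond qubits. Let $\ket{\Phi_r}=r^{-1/2}\sum_{i<r}\ket{ii}$. Choosing $(\ket0\pm\ket1)/\sqrt2$ as the eigenvectors with eigenvalues $\pm d/2$ on both sides gives $\Qf(\Phi_2)\geq d^2/4$. In the state $\Phi_3$ the covariance is $\frac13\Tr[X_0Y_0^T]$, where $X_0,Y_0$ are the traceless parts of the compressions of $O_A,O_B$ to the first three levels. The number $\frac13\Tr X_0^2$ is the variance of three numbers in $[-d/2,d/2]$, which is at most $2d^2/9$, and similarly for $Y_0$. By the Cauchy-Schwarz inequality,
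\be
\Qf(\Phi_3)\le\frac{2d^2}{9}<\frac{d^2}{4}\le\Qf(\Phi_2).
\ee
However, $\Phi_3$ can be turned into $\Phi_2$ deterministically by local operations and classical communication~\cite{nielsen1999}. We conclude that $\Qf$ satisfies (Q1)--(Q4) if and only if one subsystem is a qubit.

\subsection{A family satisfying Q1 to Q4 in every dimension}\label{sec:R}

The failure of (Q4) is due only to the norm. Borrowing the partial transpose distance of~\cite{ganardi2022}, we define
\be\label{eq:Rdef}
\Rf(\rho)=\frac12\inf_{\omega_{AB}=\rho}\big\|\Delta^f(\omega)^\Gamma\big\|_1 .
\ee
This is again an optimised $f-$correlation, since the trace norm in Eq.~(\ref{eq:Rdef}) is the maximum of $\sum_k\Upsilon^f(\omega,X_k,Y_k)$ over local observables with $\|\sum_kX_k^T\otimes Y_k\|_\infty\le1$.

As in Section~\ref{sec:Q123}, $\Rf$ is convex and vanishes on $\SEP$. Moreover, it does not increase under \textit{any} local channels, even between different dimensions. To see this, note that $[(\Lambda_A\otimes\Lambda_B)(\Delta)]^\Gamma=(\overline\Lambda_A\otimes\Lambda_B)(\Delta^\Gamma)$, where the channel $\overline\Lambda_A$ has the complex conjugate Kraus operators. The claim then follows from (K2) and the contractivity of the trace norm. This gives (Q1), (Q2) and (Q3).

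For $\ket\psi=\sum_i\sqrt{q_i}\ket{ii}$, the partial transpose of Eq.~(\ref{eq:pure}) has eigenvalues $q_i-q_i^2$ and, for $i<j$, $\pm\sqrt{q_iq_j}-q_iq_j$, all others being zero. Therefore
\be\label{eq:Rpure}
\Rf(\psi)=\frac12\Big[\Big(\sum_i\sqrt{q_i}\Big)^2-\sum_iq_i^2\Big]={\cal N}(\psi)+\sum_{i<j}q_iq_j,
\ee
an expression which also arises from the quantum Fisher information matrix of pure states~\cite{du2025}. It is a symmetric concave function of $(q_i)$, and is thus an entanglement monotone on pure states~\cite{vidal2000}. This proves (Q4). Since $q_iq_j\le\frac12\sqrt{q_iq_j}$, convexity also yields
\be\label{eq:upper}
\Rf(\rho)\le\tfrac32\,{\cal N}_{\rm cr}(\rho),
\ee
where ${\cal N}_{\rm cr}$ is the convex roof of the negativity.

\section{States with vanishing extended quantum $f-$correlations}\label{sec:zero}

In this Section we prove our main result. All norms on ${\cal V}$ are equivalent, so $\Qf$ and $\Rf$ vanish on the same set of states, which we call $\Zf$. We already know that $\SEP\subseteq\Zf$.

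We say that $f$ is of {\em positive type} if the matrix $[m(p_i,p_j)]_{ij}$ is positive semi-definite for every finite list of positive numbers $p_i$. This condition has been studied in detail by Hiai, Kosaki, Petz and Ruskai~\cite{hiai2013}, and amounts to the positive definiteness of the function $x\mapsto m(e^{x},e^{-x})$. It holds for the Bures function $f(t)=(1+t)/2$, for which $m(x,y)=2xy/(x+y)=2\int_0^\infty xe^{-sx}\,ye^{-sy}\,ds$. It also holds for the Wigner-Yanase function, for which $m(x,y)=\sqrt{xy}$. On the other hand, the $2\times2$ minors require $m(x,y)\le\sqrt{xy}$. This excludes all the other Wigner-Yanase-Dyson functions, for which $m(x,y)=(x^\alpha y^{1-\alpha}+x^{1-\alpha}y^\alpha)/2$ with $\alpha\neq\frac12$. It also excludes the function $\bar f$ of~\cite{cfta} describing their average, for which $m(x,y)=(x-y)/\log(x/y)$.

Our main result is the following classification, valid for all regular $f$ and all $d_A,d_B\ge2$:
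\begin{itemize}
\item(Z1) if $f$ is of positive type and $d_Ad_B\le6$, then $\SEP=\Zf=\PPT$;
\item(Z2) if $f$ is of positive type and $d_Ad_B>6$, then $\SEP\subsetneq\Zf\subsetneq\PPT$;
\item(Z3) if $f$ is not of positive type, then $\Zf$ contains states that are not PPT;
\item(Z4) if $d_Ad_B>6$, there is a PPT entangled state with an extension on which $\Delta^f=0$ for all $f$ simultaneously. The trace distance of such states from $\SEP$ can be made arbitrarily close to $1$ by taking the dimensions large.
\end{itemize}
In particular, {\em $\Qf$ and $\Rf$ are faithful to entanglement if, and only if, $f$ is of positive type and $d_Ad_B\le6$}.

Embedding $A$ and $B$ into larger spaces is a local channel which can be undone by a local channel. It therefore preserves $\Rf$, as well as separability and the PPT property, and by (K2) it preserves the condition $\Delta^f=0$. The roles of $A$ and $B$ are also symmetric. It is thus enough to construct our examples in dimensions $2\times2$ for (Z3), and in dimensions $3\times3$ and $2\times4$ for (Z2) and (Z4).

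\subsection{Functions of positive type bound the negativity}\label{sec:positive}

Let $f$ be of positive type. We show that for every $\omega$ there is a state $\tau$ of $AA'B$, with $A'$ a copy of $A$, such that
\be\label{eq:tau}
\tau_{AB}=\omega_{AB},\qquad\tau_{A'B}=\kappa^f(\omega)^\Gamma .
\ee
Choose vectors $\ket{u_i}$ with $\langle u_i|u_j\rangle=m(p_i,p_j)$ and set
\be
\ket\Psi=\sum_i\ket i_{ABC}\ket{\bar\imath}_{A'B'C'}\ket{u_i},
\ee
where the bar denotes complex conjugation in a product basis. In the Wigner-Yanase case this is the canonical purification of $\omega$~\cite{dutta2021}. Since $\langle u_i|u_i\rangle=p_i$, the marginal of $\Psi$ on $ABC$ is $\omega$. Since $\bra{\bar\imath}X^T_{A'}\ket{\bar\jmath}=\bra jX_A\ket i$, we also have
\be
\bra\Psi X^T_{A'}Y_B\ket\Psi=\sum_{ij}m(p_i,p_j)\bra jX_A\ket i\bra iY_B\ket j=\Tr[\kappa^f(\omega)^\Gamma X^T\otimes Y].
\ee
Hence $\tau=\Psi_{AA'B}$ satisfies Eq.~(\ref{eq:tau}).

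In particular $\kappa^f(\omega)^\Gamma\geq0$, so that $\rho^\Gamma\geq\Delta^f(\omega)^\Gamma$ for every extension $\omega$ of $\rho$. Let $P$ project onto the negative eigenspace of $\rho^\Gamma$. As $\Delta^f(\omega)$ is traceless,
${\cal N}(\rho)=-\Tr[P\rho^\Gamma]\le-\Tr[P\Delta^f(\omega)^\Gamma]\le\frac12\|\Delta^f(\omega)^\Gamma\|_1$.
Together with Eq.~(\ref{eq:upper}), this gives the dimension-independent bounds
\be\label{eq:sandwich}
{\cal N}(\rho)\le\Rf(\rho)\le\tfrac32\,{\cal N}_{\rm cr}(\rho).
\ee
Thus $\Zf\subseteq\PPT$, and (Z1) follows.

Equation~(\ref{eq:tau}) gives more. If $\rho\in\Zf$, take extensions along which $\Delta^f\to0$. The corresponding states $\tau$ act on a fixed finite-dimensional space, and any accumulation point obeys
\be\label{eq:conjext}
\tau_{AB}=\rho,\qquad\tau_{A'B}=\rho^\Gamma .
\ee
This is a variant of the symmetric extension criterion~\cite{doherty2004}. In Appendix~\ref{app:detected} we give PPT states in dimensions $3\times3$ and $2\times4$ for which Eq.~(\ref{eq:conjext}) has no solution. This proves that $\Zf\neq\PPT$ in (Z2).

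\subsection{Cancelling $f-$correlations near the zeros of a witness}\label{sec:cancel}

We now describe how to produce entangled states in $\Zf$. Let $W$ be a Hermitian operator on $AB$, and let $G$ be a finite, possibly trivial, group of local unitaries commuting with $W$. A {\em zero} of $W$ is a nonzero product vector $\ket{a,b}$ with $\bra{a,b}W\ket{a,b}=0$; such vectors are familiar from the optimisation of witnesses~\cite{lewenstein2000}. We call $W$ {\em rigid} if every $G$-invariant Hermitian operator $L$ satisfying
\be\label{eq:rigid}
\bra{a',b'}L\ket{a,b}=0\quad\text{for all zeros }\ket{a,b}\text{ and all }a'\perp a,\ b'\perp b
\ee
has the form $X\otimes\id+\id\otimes Y$. We prove the following.
\begin{itemize}
\item(C) Suppose that $W$ is rigid and that $\Tr[W\kappa^f(\omega)]<0$ for some state $\omega$ of $ABC$. Then there is a state $\Omega$ with $\Delta^f(\Omega)=0$ and $\Tr[W\Omega_{AB}]<0$. If $\omega$ is flat, then $\Omega$ is a flagged mixture of flat states and does not depend on $f$.
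\end{itemize}
The idea is that, close to a zero, the operator $\Delta^f$ of a pure state changes to first order, whereas $\Tr[W\kappa^f]$ changes only to second order.

To prove (C), take unit vectors $a,b,a',b'$ as in Eq.~(\ref{eq:rigid}) and define
\be
\ket{\psi(\epsilon)}=\frac{\ket{a,b}+\epsilon\ket{a',b'}}{\sqrt{1+\epsilon^2}},\qquad D=\kb{a',b'}{a,b}+\kb{a,b}{a',b'}\in{\cal V},
\ee
with $\epsilon$ real. The marginals of $\psi(\epsilon)$ are $\kb aa+O(\epsilon^2)$ and $\kb bb+O(\epsilon^2)$. By (K3),
\be\label{eq:orders}
\Delta^f(\psi(\epsilon))=\epsilon D+O(\epsilon^2),\qquad\Tr[W\kappa^f(\psi(\epsilon))]=O(\epsilon^2),
\ee
and both are smooth functions of $\epsilon$ which are independent of $f$.

Let ${\cal G}$ denote the average over conjugations by $G$. It is an orthogonal projection for the Hilbert-Schmidt product, and maps ${\cal V}$ into itself. We claim that the operators ${\cal G}(D)$ span ${\cal G}({\cal V})$. Indeed, if $L\in{\cal G}({\cal V})$ is orthogonal to all of them, then $\Tr[LD]=2\,{\rm Re}\bra{a',b'}L\ket{a,b}=0$. The phase of $a'$ is arbitrary, so Eq.~(\ref{eq:rigid}) holds. By rigidity $L=X\otimes\id+\id\otimes Y$, which is orthogonal to ${\cal V}$, and hence $L=0$.

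We can therefore choose curves $\psi_1,\dots,\psi_n$ such that ${\cal G}(D_1),\dots,{\cal G}(D_n)$ is a basis of ${\cal G}({\cal V})$. The smooth map
\be\label{eq:Fmap}
\Theta(\epsilon_1,\dots,\epsilon_n)=\sum_{k=1}^n{\cal G}\big(\Delta^f(\psi_k(\epsilon_k))\big)
\ee
from $\mathbb{R}^n$ to ${\cal G}({\cal V})$ vanishes at the origin and has an invertible derivative there. By the inverse function theorem, for all small $\eta>0$ the equation
\be\label{eq:solve}
\Theta(\epsilon_1,\dots,\epsilon_n)=-\eta\,{\cal G}(\Delta^f(\omega))
\ee
has a solution with $\epsilon_k=O(\eta)$. Consider the flagged mixture
\be
\Omega=\frac{1}{(n+\eta)|G|}\bigoplus_{U\in G}U\Big[\eta\,\omega\oplus\bigoplus_{k=1}^n\psi_k(\epsilon_k)\Big]U^\dagger .
\ee
By (K1), (K2) and Eq.~(\ref{eq:solve}), $\Delta^f(\Omega)=0$. Hence $\Omega_{AB}=\kappa^f(\Omega)$, and the $G$-invariance of $W$ together with Eq.~(\ref{eq:orders}) gives
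\be
(n+\eta)\Tr[W\Omega_{AB}]=\eta\,\Tr[W\kappa^f(\omega)]+O(\eta^2).
\ee
This is negative for small $\eta$. If $\omega$ is flat, no step depends on $f$, and the proof of (C) is complete.

\subsection{Functions not of positive type miss two-qubit entanglement}\label{sec:notpositive}

We now prove (Z3). If $f$ is not of positive type, there are real numbers $t_1,\dots,t_N$ and positive numbers $p_1,\dots,p_N$ with $\sum_{ij}m(p_i,p_j)t_it_j<0$. By homogeneity we may assume $\sum_ip_i=1$. For small $\delta>0$, the matrix with entries $\delta_{ij}-\delta^2(1+t_it_j)$ is positive, so it is the Gram matrix of vectors $\ket{\gamma_i}$ of a system $C$. With $\ket{\gamma_0}$ any unit vector of $C$, the vectors
\be
\ket{e_i}=\delta\big(\ket{01}+t_i\ket{10}\big)\ket{\gamma_0}+\ket{11}\ket{\gamma_i}
\ee
are then orthonormal. Let $\omega=\sum_ip_i\kb{e_i}{e_i}$ and $P=\kb00$. We have $\bra{e_i}P_A\ket{e_j}=\delta^2$ and $\bra{e_j}P_B\ket{e_i}=\delta^2t_it_j$, so that
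\be
\bra{00}\kappa^f(\omega)\ket{00}=\delta^4\sum_{ij}m(p_i,p_j)t_it_j<0 .
\ee
By continuity, $\Tr[W\kappa^f(\omega)]<0$ for $W=(\kb qq)^\Gamma$ with $\ket q=\ket{00}+\theta\ket{11}$ and $\theta>0$ small.

It remains to check that $W$ is rigid, with $G$ trivial. We use an observation that is valid whenever $A$ is a qubit. Write $L=\sum_{x,y}\kb xy\otimes L_{xy}$, take $a=(1,z)$ and $a'=(-\bar z,1)$, and put
\be\label{eq:Lz}
L(z)=\bra{a'}L\ket a=L_{10}+z(L_{11}-L_{00})-z^2L_{01}.
\ee
Suppose that $(1,z)\otimes b(z,\bar z)$ is a zero of $W$ for every $z\in\mathbb C$, where $b$ is a vector-valued polynomial. Then Eq.~(\ref{eq:rigid}) implies $b(z,\bar z)\wedge L(z)b(z,\bar z)=0$. A polynomial in $z$ and $\bar z$ that vanishes on $\mathbb C$ has vanishing coefficients. Therefore
\be\label{eq:polar}
b(z,w)\wedge L(z)\,b(z,w)=0\qquad\text{for all }z,w\in\mathbb C .
\ee
If this forces every $L(z)$ to be a multiple of the identity, then so are $L_{10}$, $L_{01}$ and $L_{11}-L_{00}$, and $L$ has the required form.

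In the present case $\bra{a,b}W\ket{a,b}=|\bar a_0b_0+\theta\bar a_1b_1|^2$, so we can take $b(z,w)=(-\theta w,1)$. By Eq.~(\ref{eq:polar}), all these vectors are eigenvectors of the $2\times2$ matrix $L(z)$, which is thus a multiple of the identity. Statement (C) now provides a two-qubit state $\rho=\Omega_{AB}\in\Zf$ with $\bra q\rho^\Gamma\ket q<0$, which proves (Z3).

\subsection{Bound entangled states on which all $f-$correlations vanish}\label{sec:bound}

We finally prove (Z4), which also completes the proof of (Z2). We apply (C) to the flat state $\omega_r=(\id+F)/[r(r+1)]$, where $F$ is the swap operator on $\mathbb C^r\otimes\mathbb C^r$ and $C$ is trivial. We have $\Tr[FX_AY_B]=\Tr[X_AFY_B]=\Tr[XY]$ and $\Tr[FX_AFY_B]=r\,\Tr[XY]$. Hence (K3) gives
\be\label{eq:sym}
\kappa^f(\omega_r)=\frac{\id+(r+2)F}{2r(r+1)} .
\ee

For two qutrits, with indices taken modulo $3$, let
\be\label{eq:PiS}
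\Pi_k=\sum_i\kb{i,i+k}{i,i+k},\qquad S=\sum_i\kb{i,i+1}{i+1,i},
\ee
and let $W=2\Pi_0+\Pi_1-F$, which is a form of Choi's witness~\cite{choi1977}. Its expectation on a product vector is
\be
\bra{a,b}W\ket{a,b}=\sum_j\big(2|a_j|^2+|a_{j-1}|^2\big)|b_j|^2-|\langle a|b\rangle|^2 .
\ee
To see that this is non-negative, assume by continuity that all $a_j\neq0$ and put $y_j=|a_{j-1}/a_j|^2$. By the Cauchy-Schwarz inequality it suffices that $\sum_j(2+y_j)^{-1}\le1$. Since $y_0y_1y_2=1$, this is equivalent to $y_0y_1+y_1y_2+y_2y_0\geq3$, which is the inequality of arithmetic and geometric means. Moreover, $\Tr W=6$ and $\Tr[WF]=-3$, so Eq.~(\ref{eq:sym}) gives $\Tr[W\kappa^f(\omega_3)]=-3/8$.

Let $\zeta=e^{2\pi{\rm i}/3}$. Let $G$ be generated by the operators $U\otimes U$, where $U$ is the cyclic shift or is diagonal with entries in $\{1,\zeta,\zeta^2\}$. Invariance under the diagonal unitaries leaves only the matrix units $\kb{ij}{ij}$ and $\kb{ij}{ji}$. The $G$-invariant Hermitian operators are therefore
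\be
L=\sum_kl_k\Pi_k+\mu S+\bar\mu S^\dagger,\qquad l_k\in\mathbb R,\quad\mu\in\mathbb C,
\ee
and $W$ is among them. Suppose that $L$ satisfies Eq.~(\ref{eq:rigid}). The vector $\ket{1,0}$ is a zero of $W$, whence $\mu=\bra{0,1}L\ket{1,0}=0$. In terms of the Fourier basis $\ket{v_k}=3^{-1/2}\sum_j\zeta^{jk}\ket j$, the vector $\ket{v_0,v_0}$ is also a zero, whence
\be
0=\bra{v_1,v_2}L\ket{v_0,v_0}=\tfrac13\big(l_0+\zeta l_1+\zeta^2l_2\big).
\ee
As the $l_k$ are real, they must be equal, and $L$ is a multiple of the identity. Thus $W$ is rigid.

In Appendix~\ref{app:witness} we give a rigid operator $W$ in dimensions $2\times4$ which is non-negative on product vectors and satisfies $\Tr[W\kappa^f(\omega_2)]<0$. In both cases, (C) yields a state $\Omega$ with $\Delta^f(\Omega)=0$ for all $f$. Its marginal $\rho=\Omega_{AB}$ is entangled, because $\Tr[W\rho]<0$. It is PPT, by Eq.~(\ref{eq:sandwich}) applied to the Bures function.

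To obtain the last claim in (Z4), note from (K3) that $\kappa^f$ is multiplicative on tensor products of flat states. By (K1), the same holds for flagged mixtures of flat states. Hence $\kappa^f(\Omega^{\otimes n})=\rho^{\otimes n}$, that is, $\Delta^f(\Omega^{\otimes n})=0$ for all $f$ and $n$. Beigi and Shor showed, in the proof of Theorem~1 of~\cite{beigi2010}, that for any entangled state $\rho$ the minimum of $\frac12\|\rho^{\otimes n}-\sigma\|_1$ over separable $\sigma$ tends to $1$ as $n\to\infty$. This concludes the proof of (Z1)--(Z4).

\section{Physical interpretation and applications}\label{sec:applications}

In this Section we spell out the meaning of the classification for two notable choices of $f$.

For the Bures function, $4\Upsilon^f(\omega,X_A,Y_B)$ is the off-diagonal element of the quantum Fisher information matrix for two phases generated by $X_A$ and $Y_B$. The condition $\Delta^f(\omega)=0$ says that every phase imprinted on $A$ is statistically orthogonal to every phase imprinted on $B$, for an observer holding $ABC$. By (Z1), a qubit and a qubit or qutrit can be embedded in such a probe if and only if they are separable. By (Z4), this fails in all larger dimensions, where orthogonality is compatible with states almost perfectly distinguishable from every separable one.

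Equation~(\ref{eq:sandwich}) is useful even when the infimum cannot be computed, because \textit{any} extension provides an upper bound on the negativity. One may take the thermal state of a many-body system containing $A$ and $B$, whose quantum Fisher information is determined by dynamical susceptibilities~\cite{hauke2016}. This complements the lower bounds of~\cite{du2025}. For two qubits and any $f$ of positive type, we obtain in particular
\be\label{eq:twoqubit}
\tfrac43\,{\cal N}(\rho)\le\Qf(\rho)\le{\cal C}(\rho),
\ee
where ${\cal C}$ is the concurrence~\cite{wootters1998}. The upper bound follows from convexity and the value on pure states. For the lower bound, local unitaries bring $\Delta^\Gamma$ to the form $\frac14\sum_ks_k\,\sigma_k\otimes\sigma_k$, with $\sigma_k$ the Pauli matrices and $|s_k|\le\|\Delta\|_{\rm eq}$. The trace norm is convex in $(s_k)$, and equals $\frac32\|\Delta\|_{\rm eq}$ at each vertex of this cube. Hence $\Rf\le\frac34\Qf$, and Eq.~(\ref{eq:sandwich}) applies.

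The situation is different for the function $\bar f$. For a thermal state $\omega\propto e^{-H/T}$ one has~\cite{malpetti2016,cfta}
\be\label{eq:fdt}
\Upsilon^{\bar f}(\omega,X_A,Y_B)={\rm Cov}_\omega(X_A,Y_B)-T\left.\frac{\partial\langle X_A\rangle}{\partial h}\right|_{h=0},
\ee
where the Hamiltonian is perturbed to $H-hY_B$. The right-hand side measures the violation of the classical fluctuation-dissipation relation. We claim that there is a thermal state in which it vanishes for all observables of two qubits $A$ and $B$, although these qubits are entangled.

Every state of full rank is thermal for $H=-T\log\omega$, so we need only make the state $\Omega$ of Section~\ref{sec:notpositive}, for $f=\bar f$, of full rank. There $G$ is trivial, and the image of $\Theta$ contains a neighbourhood of $0$ in ${\cal V}$. Thus $0$ is interior to the convex hull of finitely many operators $\Delta^{\bar f}(\rho_k)$, with $\rho_k$ pure states of $AB$. In fixed dimensions $\Delta^{\bar f}$ is continuous, because $m$ is. The same therefore holds after replacing the $\rho_k$ by nearby states of full rank. Now let $\Omega_s$ be of full rank and tend to $\Omega$ as $s\to0$. Since $\Delta^{\bar f}(\Omega_s)\to0$, we can write $\Delta^{\bar f}(\Omega_s)+\sum_kw_k\Delta^{\bar f}(\rho_k)=0$ with weights $w_k\geq0$ tending to zero. The normalised flagged mixture of $\Omega_s$ and of those $\rho_k$ with $w_k>0$ has full rank and $\Delta^{\bar f}=0$. Its marginal on $AB$ is entangled for small $s$, as claimed. We do not assert that the Hamiltonian so obtained has short range.

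\section{Discussion and conclusions}\label{sec:conclusions}

We have extended the monotonicity of the extended quantum $f-$correlations from two qubits to all finite dimensions, decided the conjecture of~\cite{cfta}, and constructed a family satisfying (Q1)--(Q4) for every bipartite system. The minimisation over extensions, which restores monotonicity, also removes all sensitivity to the discord of separable states. What remains is a test of entanglement, whose power we have classified. It detects every state that is not PPT exactly when $f$ is of positive type, and every entangled state exactly when, in addition, $d_Ad_B\le6$. Thus, although all regular metrics agree on pure states, they differ qualitatively on mixed ones. Within the Wigner-Yanase-Dyson family, only the original Wigner-Yanase information is faithful even for two qubits.

Some questions remain. We have not shown that $\Rf$ is monotone on mixed states when classical communication is allowed, nor that $\Zf$ is the same for all $f$ of positive type. The conjecture of Kuwahara and Saito~\cite{kuwahara2022} is not decided by (Z4), since their convex roof takes absolute values before averaging and so forbids the cancellations used here. It would be interesting to know whether the first-order analysis of Section~\ref{sec:cancel} can be adapted to that setting.

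\appendix

\section{A rigid witness in dimensions $2\times4$}\label{app:witness}

Here we supply the operator used in Section~\ref{sec:bound}. It belongs to the kind of indecomposable witnesses that exist in these dimensions by the work of Woronowicz~\cite{woronowicz1976}, and we verify directly all the properties we need. Label the basis of $A$ by $0,1$ and that of $B$ by $1,\dots,4$. Let $J=\sqrt3\,\kb12+\kb23+\sqrt3\,\kb34$ and
\be
\begin{split}
W={}&\kb00\otimes{\rm diag}(1,2,0,2)+\kb11\otimes{\rm diag}(2,0,2,1)\\
&-\kb10\otimes J-\kb01\otimes J^\dagger .
\end{split}
\ee
For $a=(1,z)$ and $s=|z|^2$,
\be\label{eq:Wz}
\bra aW\ket a=\begin{pmatrix}1+2s&-\sqrt3\,\bar z&0&0\\-\sqrt3\,z&2&-\bar z&0\\0&-z&2s&-\sqrt3\,\bar z\\0&0&-\sqrt3\,z&2+s\end{pmatrix}.
\ee
Eliminating the first and last indices leaves the Schur complement
\be
\begin{pmatrix}\dfrac{2+s}{1+2s}&-\bar z\\[2mm]-z&\dfrac{s(1+2s)}{2+s}\end{pmatrix},
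\ee
which has non-negative diagonal entries and zero determinant. Hence the matrix in Eq.~(\ref{eq:Wz}) is positive semi-definite. By continuity, $W$ is non-negative on all product vectors.

Place the state $\omega_2$ on $A\otimes{\rm span}\{\ket1,\ket2\}$, identifying $\ket1_B,\ket2_B$ with the first and second basis vectors of a qubit. On this subspace $W$ has trace $5$, and
\be
\Tr[WF]=\bra{0,1}W\ket{0,1}+\bra{1,2}W\ket{1,2}+2\bra{1,1}W\ket{0,2}=1-2\sqrt3 .
\ee
Equation~(\ref{eq:sym}) then gives $\Tr[W\kappa^f(\omega_2)]=(9-8\sqrt3)/12<0$.

We finally show that $W$ is rigid, with $G$ trivial. Direct multiplication shows that the matrix in Eq.~(\ref{eq:Wz}) annihilates $b(z,\bar z)$, where $b(z,w)=c_0+wc_1+w^2c_2$ and
\be
c_0=(0,0,2,\sqrt3\,z),\qquad c_1=(0,1,z,0),\qquad c_2=(\sqrt3,2z,0,0).
\ee
These three vectors are linearly independent for every $z$. Let $L$ satisfy Eq.~(\ref{eq:rigid}) and fix $z$. By Eq.~(\ref{eq:polar}), $b(z,w)$ is an eigenvector of $L(z)$ for every $w$. There are only finitely many eigenvalues, so three distinct values of $w$ share one, say $\lambda(z)$. It follows that $L(z)-\lambda(z)\id$ annihilates $c_0$, $c_1$ and $c_2$. Each of its rows is therefore a multiple of
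\be
(-2z^3,\ \sqrt3\,z^2,\ -\sqrt3\,z,\ 2).
\ee
In particular, the first entry of each row is $-z^3$ times the last, and a row vanishes if its last entry does. In the second and third rows, the first and last entries are off-diagonal entries of $L(z)$, which by Eq.~(\ref{eq:Lz}) are polynomials of degree at most two. They must then vanish identically, and so must these rows. Consequently $\lambda(z)=L(z)_{22}$ is also a polynomial of degree at most two, and the same argument applies to the first and fourth rows. Thus $L(z)=\lambda(z)\id$ for all $z$, and $W$ is rigid.

\section{PPT states that violate Eq.~(\ref{eq:conjext})}\label{app:detected}

We use unnormalised states, of the types introduced by St\o rmer~\cite{stormer1982} and Horodecki~\cite{horodecki1997}. Suppose that $\tau$ solves Eq.~(\ref{eq:conjext}), and write a purification of it as $\sum_{x,x',j}\ket x_A\ket{x'}_{A'}\ket j_B\ket{\xi_{xx'j}}$. Then
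\be\label{eq:gram}
\bra{x,j}\rho\ket{y,k}=\sum_{x'}\langle\xi_{yx'k}|\xi_{xx'j}\rangle,\qquad
\bra{x',j}\rho^\Gamma\ket{y',k}=\sum_x\langle\xi_{xy'k}|\xi_{xx'j}\rangle .
\ee
A real kernel vector $\sum c_{xj}\ket{x,j}$ of $\rho$ thus gives $\sum_{x,j}c_{xj}\,\xi_{xx'j}=0$ for each $x'$. A real kernel vector of $\rho^\Gamma$ gives the analogous relation with $x$ and $x'$ exchanged.

For two qutrits, in the notation of Eq.~(\ref{eq:PiS}), take
\be
\rho=\Pi_0+3\Pi_1+\tfrac13\Pi_2+S+S^\dagger,\qquad\rho^\Gamma=\sum_{i,j}\kb{ii}{jj}+3\Pi_1+\tfrac13\Pi_2 .
\ee
Both operators are positive semi-definite. The kernel of $\rho$ contains $\ket{i,i+1}-3\ket{i+1,i}$, and that of $\rho^\Gamma$ contains $\ket{ii}-\ket{jj}$. Hence $\xi_{i,x',i+1}=3\,\xi_{i+1,x',i}$, and $\xi_{xjj}=\chi_x$ does not depend on $j$. By Eq.~(\ref{eq:gram}), $\sum_x\|\chi_x\|^2=\bra{00}\rho^\Gamma\ket{00}=1$, while
\be
3=\bra{i,i+1}\rho\ket{i,i+1}\geq\|\xi_{i,i+1,i+1}\|^2+\|\xi_{i,i,i+1}\|^2=\|\chi_i\|^2+9\|\chi_{i+1}\|^2 .
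\ee
Summing over $i$ gives $9\geq10$, a contradiction.

In dimensions $2\times4$, with the labels of Appendix~\ref{app:witness}, let $(\alpha_1,\alpha_2,\alpha_3)=(\frac12,\frac12,2)$ and $\ket{\phi_j}=\alpha_j\ket{1,j}+\ket{0,j+1}$, and take
\be
\rho=\sum_{j=1}^3\kb{\phi_j}{\phi_j}+\kb{0,1}{0,1}+4\,\kb{1,4}{1,4}.
\ee
Apart from two positive diagonal entries, $\rho^\Gamma$ consists of the blocks
\be
\begin{pmatrix}1&\frac12\\\frac12&\frac14\end{pmatrix},\qquad\begin{pmatrix}1&\frac12\\\frac12&4\end{pmatrix},\qquad\begin{pmatrix}1&2\\2&4\end{pmatrix}
\ee
on the pairs $\{\ket{0,j},\ket{1,j+1}\}$ with $j=1,2,3$. Thus $\rho$ is PPT. The kernels of $\rho$ and $\rho^\Gamma$ give
\be
\xi_{1,x',j}=\alpha_j\,\xi_{0,x',j+1}\quad(j=1,2,3),\qquad\xi_{x,1,j+1}=\alpha_j\,\xi_{x,0,j}\quad(j=1,3).
\ee
Setting $u=\xi_{002}$ and $v=\xi_{003}$, we find
\be
\xi_{112}=\tfrac12\xi_{101}=\tfrac14u,\quad\ \xi_{013}=2\xi_{112}=\tfrac12u,\quad\ \xi_{102}=\tfrac12v,\quad\ \xi_{113}=2\xi_{014}=4v .
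\ee
Equation~(\ref{eq:gram}) now yields
\begin{align}
\tfrac12&=\bra{1,2}\rho\ket{0,3}=\langle\xi_{003}|\xi_{102}\rangle+\langle\xi_{013}|\xi_{112}\rangle=\tfrac18\|u\|^2+\tfrac12\|v\|^2,\\
\tfrac12&=\bra{0,2}\rho^\Gamma\ket{1,3}=\langle\xi_{013}|\xi_{002}\rangle+\langle\xi_{113}|\xi_{102}\rangle=\tfrac12\|u\|^2+2\|v\|^2 .
\end{align}
The second right-hand side is four times the first, which is again a contradiction. Both states are therefore PPT and lie outside $\Zf$ for every $f$ of positive type.

\begin{thebibliography}{99}

\bibitem{horodecki2009} R. Horodecki, P. Horodecki, M. Horodecki, K. Horodecki, Rev. Mod. Phys. \textbf{81}, 865 (2009)

\bibitem{modi2012} K. Modi, A. Brodutch, H. Cable, T. Paterek, V. Vedral, Rev. Mod. Phys. \textbf{84}, 1655 (2012)

\bibitem{adesso2016} G. Adesso, T.R. Bromley, M. Cianciaruso, J. Phys. A \textbf{49}, 473001 (2016)

\bibitem{hansen2008} F. Hansen, Proc. Natl. Acad. Sci. USA \textbf{105}, 9909 (2008)

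\bibitem{gibilisco2007} P. Gibilisco, D. Imparato, T. Isola, J. Math. Phys. \textbf{48}, 072109 (2007)

\bibitem{malpetti2016} D. Malpetti, T. Roscilde, Phys. Rev. Lett. \textbf{117}, 130401 (2016)

\bibitem{hauke2016} P. Hauke, M. Heyl, L. Tagliacozzo, P. Zoller, Nat. Phys. \textbf{12}, 778 (2016)

\bibitem{cfta} M. Cianciaruso, I. Fr\'erot, T. Tufarelli, G. Adesso, \textit{Characterising two-sided quantum correlations beyond entanglement via metric-adjusted $f-$correlations}, arXiv:1707.07723 (2017)

\bibitem{du2025} S. Du, S. Liu, M. Fadel, G. Vitagliano, Q. He, \textit{Uncertainty relations between quantum Fisher information and entanglement monotones}, arXiv:2501.14595 (2025)

\bibitem{sumaya2026} J. Sumaya-Mart\'inez, M.C. Gonz\'alez, \textit{Fisher-information geometry linking Schr\"odinger dynamics, bipartite correlations, and decoherence}, arXiv:2609.26159 (2026)

\bibitem{kuwahara2022} T. Kuwahara, K. Saito, Phys. Rev. X \textbf{12}, 021022 (2022)

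\bibitem{christandl2004} M. Christandl, A. Winter, J. Math. Phys. \textbf{45}, 829 (2004)

\bibitem{brandao2011} F.G.S.L. Brand\~ao, M. Christandl, J. Yard, Commun. Math. Phys. \textbf{306}, 805 (2011)

\bibitem{streltsov2011} A. Streltsov, H. Kampermann, D. Bru\ss, Phys. Rev. Lett. \textbf{107}, 170502 (2011)

\bibitem{guo2013} Y. Guo, J. Hou, J. Phys. A \textbf{46}, 155301 (2013)

\bibitem{horodecki1996} M. Horodecki, P. Horodecki, R. Horodecki, Phys. Lett. A \textbf{223}, 1 (1996)

\bibitem{vidal2002} G. Vidal, R.F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002)

\bibitem{li2008} N. Li, S. Luo, Phys. Rev. A \textbf{78}, 024303 (2008)

\bibitem{ando1989} T. Ando, Linear Algebra Appl. \textbf{118}, 163 (1989)

\bibitem{davis2000} R.I.A. Davis, R. Delbourgo, P.D. Jarvis, J. Phys. A \textbf{33}, 1895 (2000)

\bibitem{nielsen1999} M.A. Nielsen, Phys. Rev. Lett. \textbf{83}, 436 (1999)

\bibitem{ganardi2022} R. Ganardi, M. Miller, T. Paterek, M. \.Zukowski, Quantum \textbf{6}, 654 (2022)

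\bibitem{vidal2000} G. Vidal, J. Mod. Opt. \textbf{47}, 355 (2000)

\bibitem{hiai2013} F. Hiai, H. Kosaki, D. Petz, M.B. Ruskai, Linear Algebra Appl. \textbf{439}, 1749 (2013)

\bibitem{dutta2021} S. Dutta, T. Faulkner, J. High Energy Phys. \textbf{03}, 178 (2021)

\bibitem{doherty2004} A.C. Doherty, P.A. Parrilo, F.M. Spedalieri, Phys. Rev. A \textbf{69}, 022308 (2004)

\bibitem{lewenstein2000} M. Lewenstein, B. Kraus, J.I. Cirac, P. Horodecki, Phys. Rev. A \textbf{62}, 052310 (2000)

\bibitem{choi1977} M.-D. Choi, T.-Y. Lam, Math. Ann. \textbf{231}, 1 (1977)

\bibitem{beigi2010} S. Beigi, P.W. Shor, J. Math. Phys. \textbf{51}, 042202 (2010)

\bibitem{wootters1998} W.K. Wootters, Phys. Rev. Lett. \textbf{80}, 2245 (1998)

\bibitem{woronowicz1976} S.L. Woronowicz, Rep. Math. Phys. \textbf{10}, 165 (1976)

\bibitem{stormer1982} E. St\o rmer, Proc. Amer. Math. Soc. \textbf{86}, 402 (1982)

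\bibitem{horodecki1997} P. Horodecki, Phys. Lett. A \textbf{232}, 333 (1997)

\end{thebibliography}

\end{document}
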